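\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,textwidth=16.7cm,textheight=23.4cm,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title[Uniform energy moments for the plasma--charge model]{Uniform Propagation of Energy Moments for the Plasma--Charge Model and Its Failure at High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

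\begin{document}

\begin{abstract}
This paper studies whether the energy moments of the three-dimensional repulsive plasma--charge model stay bounded for all time. For $2\le K<12$, every bounded datum with a finite $K$th energy moment has a global weak solution whose $K$th moment is bounded on $[0,\infty)$. No smallness or spatial moment is assumed. The solution conserves energy at every time, and the force on the charge is integrable over $(0,\infty)$. For $K\ge12$, the moment grows at most like $t^{(K-12)/3+\varepsilon}$. Some restriction on $K$ is necessary: we construct a smooth bounded datum of finite mass, with bounded velocities, and a solution all of whose sufficiently high moments are unbounded in time.
\end{abstract}

\maketitle

{\small
\noindent\textit{Keywords.} Vlasov--Poisson system, point charge, uniform moment bounds, compensated integrability, interaction Morawetz estimate, growth of moments.\par
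\noindent\textit{2020 Mathematics Subject Classification.} Primary 35Q83. Secondary 35B40, 35B45, 82D10.\par}

\tableofcontents

\section{Introduction}

\subsection{Physical background}

Consider a collisionless cloud of charged particles together with one point charge of the same sign. The cloud has distribution $f(t,x,v)\ge0$ on $\R^3\times\R^3$, and the charge has position $\xi(t)$ and velocity $\eta(t)$. With $\cK(x)=x/|x|^3$, the equations are
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(E+F)\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0,\\
E=\cK*\rho,\qquad \rho=\int f\dd v,\qquad F(t,x)=\cK(x-\xi(t)),\\
\dot\xi=\eta,\qquad\dot\eta=E(t,\xi),\qquad(\xi,\eta)|_{t=0}=(\xi_0,\eta_0).
\end{cases}
\end{equation}
Let $U=|\cdot|^{-1}*\rho$ be the potential of the plasma. Smooth solutions conserve
\[
\mathcal E(t)=\frac12\iint|v|^2f\dd x\dd v+\frac12|\eta|^2+\frac12\int\rho U\dd x+U(t,\xi(t)).
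\]
The energy of a particle relative to the charge, and its moments, are measured by
\[
a(t,x,v)=\Bigl(1+|v-\eta(t)|^2+\frac2{|x-\xi(t)|}\Bigr)^{1/2},\qquad H_K(t)=\iint a^Kf\dd x\dd v .
\]
Conservation of $\mathcal E$ bounds $H_2$. Higher moments detect the transfer of energy to a small group of very fast particles. Since repulsion disperses the plasma, one may expect this transfer to stop, so that
\begin{equation}\label{eq:question}
H_K(0)<\infty\quad\Longrightarrow\quad\sup_{t\ge0}H_K(t)<\infty
\end{equation}
for all bounded data. We prove \eqref{eq:question} for $2\le K<12$ and disprove it for large $K$.

\subsection{Previous results}

Without the charge, propagation of velocity moments on bounded time intervals is due to Lions and Perthame~\cite{LP} for orders above three, and to Pallard~\cite{Pallard} for orders above two. The plasma--charge model was introduced by Caprino and Marchioro~\cite{CM}. Marchioro, Miot and Pulvirenti~\cite{MMP} solved it globally in three dimensions for data supported away from the charge. Desvillettes, Miot and Saffirio~\cite{DMS} allowed the plasma to reach the charge and obtained polynomial bounds, assuming small mass and moments beyond order six. Wu and Zhang~\cite{WZ} removed the smallness condition. The asymptotics of small localized plasmas were determined by Pausader, Widmayer and Yang~\cite{PWY}.

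Our starting point is the theorem of Z.~Wang~\cite[Theorem~1.2]{W}. For $K>2$ and $H_K(0)<\infty$, it gives a global weak solution that conserves energy almost everywhere in time, has $\rho\in L^2((0,\infty)\times\R^3)$, and satisfies
\begin{equation}\label{eq:wang}
\operatorname*{ess\,sup}_{0<t<T}H_K(t)\le C(1+T)^{K-2},\qquad
\int_0^T\!\!\int\frac{\rho}{|x-\xi|^2}\dd x\dd t\le C(1+T)^{2/3}.
\end{equation}
For $K\le4$ the first exponent is $\frac23(K-2)$. The proof tests the plasma and the charge together with convex functions, building on Serre's compensated integrability~\cite{S1,S2}, and uses dyadic energy layers. We keep this framework.

More is known when the charge is absent. Wang proved energy conservation for bounded finite-energy solutions~\cite{Wcons}, and a time-uniform bound on the velocity support for data in $C_c^1(\R^6)$~\cite{Wunif}. The latter relies on spatial localization, through decay estimates of the type found by Illner and Rein~\cite{IR} and Perthame~\cite{Perthame}. These estimates are not available for our data. We do take three ideas from \cite{Wgrowth,Wunif}: adding the plasma potential to the particle energy, taking a supremum over convex tests for a weighted population, and exchanging two particles to gain their relative velocity. Estimates on the relative motion of pairs appear in \cite{Wunif,Wrel}. The version used below is an interaction Morawetz estimate in the sense of \cite{CKSTT}; see \cite{Moini} for kinetic equations.

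\subsection{Main results}

We use the notion of solution from \cite{W}.

\begin{definition}
A global weak solution of \eqref{eq:system} is a triple $(f,\xi,\eta)$ such that, for every $T>0$, the following hold: $0\le f\in L^\infty(0,T;L^1\cap L^\infty(\R^6))$; the function $\rho|x-\xi|^{-2}$ is integrable on $(0,T)\times\R^3$; the Vlasov equation holds in distributions with datum $f_0$; and
\[
\xi(t)=\xi_0+\int_0^t\eta(s)\dd s,\qquad\eta(t)=\eta_0+\int_0^tE(s,\xi(s))\dd s\qquad(0\le t\le T).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $K\ge2$, $(\xi_0,\eta_0)\in\R^6$, $0\le f_0\in L^1\cap L^\infty(\R^6)$ and $H_K(0)<\infty$. Then \eqref{eq:system} has a global weak solution such that $f$ is weakly continuous in time with values in $L^1$, and
\[
\mathcal E(t)=\mathcal E(0)\qquad\text{for every }t\ge0 .
\]
It has the following properties, where $C_0$ depends only on upper bounds for $\|f_0\|_\infty$, $H_2(0)$ and $|\eta_0|$, and $C_K$, $C_{K,\varepsilon}$ depend also on their indices and on an upper bound for $H_K(0)$.
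\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item \emph{Finite total interaction.}
\[
\int_0^\infty\Bigl(\|\rho(t)\|_2^2+\|E(t)\|_6^2+|E(t,\xi(t))|+\int\frac{\rho(t,x)}{|x-\xi(t)|^2}\dd x\Bigr)\dd t\le C_0 .
\]
As $t\to\infty$, $\eta(t)$ converges, and the velocity distribution $\int f(t,x,\cdot)\dd x$ converges narrowly to a measure.
\item \emph{Uniform moment bounds.} If $K<12$, then $\sup_{t\ge0}H_K(t)\le C_K$.
\item \emph{Higher moments.} If $K\ge12$, then $H_K(t)\le C_{K,\varepsilon}(1+t)^{\frac{K-12}3+\varepsilon}$ for all $t\ge0$ and $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Part (ii) cannot be extended to all orders.

\begin{theorem}\label{thm:growth}
Let $\xi_0=\eta_0=0$. There is $f_0\in C^\infty(\R^6)$ with
\begin{equation}\label{eq:class}
0\le f_0\le1,\qquad\|f_0\|_1\le1,\qquad\operatorname{supp}f_0\subset\{|x|\ge1,\ |v|\le1\},
\end{equation}
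and a global weak solution with this datum, obtained as a limit of classical solutions, such that
\[
\limsup_{t\to\infty}H_K(t)=\infty\qquad\text{for every }K\ge2500 .
\]
For these $K$, the quantity $\sup_tH_K(t)$ is also unbounded over the classical solutions with $C_c^\infty$ data satisfying \eqref{eq:class}.
\end{theorem}

\begin{remark}
Compared with \eqref{eq:wang}, Theorem~\ref{thm:main} removes the growth of the singular interaction, removes the growth of $H_K$ for $K<12$, and lowers the exponent for all larger $K$. It also includes the finite-energy case $K=2$. For $K>2$ we use the same approximations as \cite{W}, so the H\"older bound on $\eta$ from \cite[Proposition~5.1]{W} remains valid. Uniqueness of weak solutions is not claimed.
\end{remark}

\begin{remark}
We do not determine the exact order at which \eqref{eq:question} fails, and the number $2500$ has not been optimized. The proofs also apply to the repulsive Vlasov--Poisson system without a charge, on deleting all terms that contain $\xi$ or $\eta$. In particular, the bound on the velocity support in \cite{Wunif} cannot depend only on the mass, the $L^\infty$ norm and the initial velocity support; see Proposition~\ref{prop:block}.
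\end{remark}

\subsection{Ideas of the proof}

The first observation is that averaging a convex function of $(t,x)$ against the plasma and the charge produces another convex function of $(t,x)$. This is a consequence of repulsion. Averaging $|x|$ gives the bound on the singular interaction in (i).

For the moments we apply convex tests to the layer of particles whose energy is about $R^2$. We have no time-uniform bound for $\iint\rho|E|\dd x\dd t$, so the force on a layer cannot be estimated by its absolute value. Instead we symmetrize the interaction within a group of neighbouring layers. One error term contains the Hessian of the test on the segment between two particles, and the averaging principle controls it. Another contains $|v-v'|/|x-x'|^2$. Its contribution from large distances is summable, by compensated integrability for a local average of the kinetic and Coulomb stresses. For layers of very different energies we use the determinant of the sum of their tensors. Each application of these estimates improves the decay in $R$ by a fixed power, as long as the order is below $12$.

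Theorem~\ref{thm:growth} comes from an accelerator made of plasma. Slow rings contract, one after another, around the path of a fast bunch of particles. Each ring increases the speed of the bunch and also acts as a lens. We tune the rotation of the rings so that the lenses alternate, as in the strong focusing principle of accelerator physics~\cite{CS}. The linearized flow then grows only polynomially, and a bunch whose mass is a fixed negative power of $V$ reaches speed $V$.

Section~\ref{sec:prelim} recalls the convex transport estimates. Section~\ref{sec:pairs} treats pairs of particles and the singular interaction. Section~\ref{sec:moments} proves the moment bounds for classical solutions, and Section~\ref{sec:weak} passes to weak solutions. Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}.

\section{Preliminaries and convex transport}\label{sec:prelim}

\subsection{Conservation laws and notation}

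A \emph{classical solution} is a solution with $0\le f_0\in C_c^\infty(\R^6)$ whose spatial support does not contain $\xi_0$. By \cite{MMP}, such data have a unique global solution. On bounded time intervals its support is compact and stays away from the charge. It conserves $\|f\|_1$, $\|f\|_\infty$ and $\mathcal E$.

In Sections~\ref{sec:prelim}--\ref{sec:moments} we fix a classical solution and $T>0$. Constants never depend on $T$. Unless stated otherwise, they depend only on the same quantities as $C_0$. We write
\[
z=(x,v),\quad z'=(x',v'),\quad r=|x-x'|,\quad u=v-v',\quad p=\frac1{|x-\xi(t)|},\quad\nu_t=f(t)\dd z+\delta_{(\xi(t),\eta(t))}.
\]
A prime on a function means evaluation at $z'$. Differentials are omitted when they are clear.

The energy bounds the second moments, and kinetic interpolation then bounds $\rho$ in $L^{5/3}$; see \cite[Lemma~2.1]{W}. Since $|x|^{-1}\in L^{5/2}+L^\infty$, we have
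\begin{equation}\label{eq:basic}
\int(1+|v|^2)\dd\nu_t+H_2(t)+\|\rho(t)\|_{5/3}+\|U(t)\|_\infty\le C .
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:interp}
\bigl\||\cdot|^{-2}*\varrho\bigr\|_\infty\le C\|\varrho\|_\infty^{1-s/3}\|\varrho\|_s^{s/3},\qquad s=1,2 .
\end{equation}

\subsection{Convex tests}

For $\Lambda\ge1$, let $\cC_\Lambda$ be the set of $\varphi\in C^2([0,T]\times\R^3)$ that are jointly convex in $(t,x)$ and satisfy $|\nabla_x\varphi|\le1$ and $|\partial_t\varphi|\le\Lambda$. Put
\[
\Psi_\varphi=\partial_t\varphi+v\cdot\nabla_x\varphi,\qquad q_\varphi=D^2_{t,x}\varphi[(1,v),(1,v)],
\]
\[
h_\varphi(t,x,x')=(x-x')\cdot\bigl(\nabla_x\varphi(t,x)-\nabla_x\varphi(t,x')\bigr).
\]
Both $q_\varphi$ and $h_\varphi$ are nonnegative. For $g\ge0$ let $\rho_g=\int g\dd v$ and $\sT_g=\int(1,v)\otimes(1,v)g\dd v$.

The first part of the next lemma is a form of Serre's inequality \cite{S1,S2}, and the second is from \cite{Wcons}. We recall the proofs.

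\begin{lemma}\label{lem:serre}
\textup{(a)} Let $\sT$ be an integrable field of nonnegative symmetric $4\times4$ matrices on $(0,T)\times\R^3$. If $\iint\tr(\sT D^2\varphi)\le B$ for all $\varphi\in\cC_\Lambda$, then
\[
\iint(\det\sT)^{1/3}\dd x\dd t\le C\Lambda^{-1/3}B^{4/3}.
\]
\textup{(b)} If $0\le g(v)\le G$ has finite mass and second moment, then $\det\sT_g\ge cG^{-2}\rho_g^6$.
\end{lemma}

\begin{proof}
(a) Let $w=\one_{\{|x|\le n\}}\min\{n,(\det\sT)^{1/3}\}$ and suppose $S=\iint w>0$. Transport $w/S$ to the uniform probability on $(-\Lambda,\Lambda)\times B_1$. By \cite{Brenier} and \cite[Theorem~4.4]{McCann}, the transport is the gradient of a convex function on $\R^4$, with slopes in the closure of this set, whose Alexandrov Hessian has determinant $c\Lambda w/S$ almost everywhere on $\{w>0\}$. Its mollifications belong to $\cC_\Lambda$, and their Hessians converge almost everywhere to the Alexandrov Hessian. Fatou's lemma and $\tr(\sT H)\ge4(\det\sT\det H)^{1/4}$ give $B\ge c\Lambda^{1/4}S^{3/4}$. Let $n\to\infty$.

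(b) Let $\bar v$ be the mean velocity and $\Sigma=\int(v-\bar v)^{\otimes2}g$, so that $\det\sT_g=\rho_g\det\Sigma$. By Chebyshev's inequality, half of the mass lies in the ellipsoid $\{(v-\bar v)\cdot\Sigma^{-1}(v-\bar v)\le6/\rho_g\}$. Hence $\rho_g\le CG(\det\Sigma)^{1/2}\rho_g^{-3/2}$.
\end{proof}

Let $\mathbf A$ denote the acceleration, equal to $E+F$ on the plasma and to $E(t,\xi)=-\int\rho F$ on the charge. As observed in \cite{W}, oddness of $\cK$ gives, for every $\psi$ that is $C^1$ and convex in $x$,
\begin{equation}\label{eq:sign}
\int\mathbf A\cdot\nabla_x\psi\dd\nu_t=\frac12\iint\frac{h_\psi(t,x,x')}{r^3}\rho\rho'+\int h_\psi(t,x,\xi)p^3\rho\ge0 .
\end{equation}
The derivative of $\int\Psi_\varphi\dd\nu_t$ is $\int(q_\varphi+\mathbf A\cdot\nabla_x\varphi)\dd\nu_t$, and $|\Psi_\varphi|\le\Lambda+|v|$. Thus, for $\varphi\in\cC_\Lambda$,
\begin{equation}\label{eq:budget}
\int_0^T\Bigl(\int q_\varphi f+\iint\frac{h_\varphi(t,x,x')}{r^3}\rho\rho'+\int h_\varphi(t,x,\xi)p^3\rho\Bigr)\dd t\le C\Lambda .
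\end{equation}

\section{Pairs of particles and cumulative singular interactions}\label{sec:pairs}

\subsection{Averages of convex tests}

The following lemma lets us use the solution itself to build test functions.

\begin{lemma}\label{lem:average}
Let $\varphi\in\cC_\Lambda$ and $\alpha,\beta\in[-1,1]$. Set $\bar\varphi(t,x)=\int\varphi(t,\alpha x+\beta x')\dd\nu_t(z')$. Then $\bar\varphi/C\in\cC_\Lambda$, and
\[
q_{\bar\varphi}(t,z)\ge\int q_\varphi(t,\alpha z+\beta z')\dd\nu_t(z').
\]
\end{lemma}

\begin{proof}
The measure $\nu_t$ is transported by trajectories whose positions are $C^2$ in time. Hence $\bar\varphi\in C^2$, and \eqref{eq:basic} gives $|\nabla_x\bar\varphi|\le C$ and $|\partial_t\bar\varphi|\le C\Lambda$. Differentiating $\bar\varphi(t+s,x+sv)$ twice at $s=0$ gives
\[
q_{\bar\varphi}(t,z)=\int q_\varphi(t,\alpha z+\beta z')\dd\nu_t(z')+\int\mathbf A'\cdot\nabla_{x'}\bigl[\varphi(t,\alpha x+\beta x')\bigr]\dd\nu_t(z').
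\]
The function in brackets is convex in $x'$, so the last term is nonnegative by \eqref{eq:sign}. In particular $q_{\bar\varphi}\ge0$. Multiples of the vectors $(1,v)$ are dense in $\R^4$, so $\bar\varphi$ is convex.
\end{proof}

For any measurable $g$ with $0\le g\le f$, define
\[
\cB_\Lambda[g]=\sup_{\varphi\in\cC_\Lambda}\int_0^T\!\!\int q_\varphi g .
\]
No equation is imposed on $g$. By \eqref{eq:budget}, $\cB_\Lambda[g]\le C\Lambda$. We also set
\[
\bar q_\varphi(t,z,z')=\int_0^1q_\varphi(t,sz+(1-s)z')\dd s .
\]

\begin{proposition}\label{prop:sub}
For $0\le g\le f$, $\ell>0$ and $\varphi\in\cC_\Lambda$,
\begin{align}
\int_0^T\!\!\int\rho_g^2&\le C\Lambda^{-1/3}\cB_\Lambda[g]^{4/3},\label{eq:L2}\\
\int_0^T\!\!\iint_{r\le\ell}|u|^2gf'&\le C\ell\,\cB_1[g],\label{eq:morawetz}\\
\int_0^T\!\!\iint\bar q_\varphi\,gf'&\le C\cB_\Lambda[g].\label{eq:segment}
\end{align}
Moreover,
\begin{equation}\label{eq:global}
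\int_0^T\Bigl(\|\rho\|_2^2+|\dot\eta|+\int\rho p^2\dd x\Bigr)\dd t\le C .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:serre}, applied to $\sT_g$, gives \eqref{eq:L2} and the bound on $\rho$ in \eqref{eq:global}. Lemma~\ref{lem:average} with $(\alpha,\beta)=(s,1-s)$ gives \eqref{eq:segment} after integration in $s$.

Now take $\varphi=(\ell^2+|x|^2)^{1/2}$ and $(\alpha,\beta)=(1,-1)$. Since $D_x^2\varphi\ge(3\ell)^{-1}I$ for $|x|\le\ell$, the test $\bar\varphi/C$ gives \eqref{eq:morawetz}. The atom of $\nu_t$ contributes $\varphi(x-\xi)$ to $\bar\varphi$, and the remainder is convex in $x$. Therefore
\[
h_{\bar\varphi}(t,x,\xi)\ge|x-\xi|^2\bigl(\ell^2+|x-\xi|^2\bigr)^{-1/2}.
\]
Insert this in \eqref{eq:budget} and let $\ell\downarrow0$. We obtain $\iint\rho p^2\le C$. Finally, $|\dot\eta|\le\int\rho p^2$.
\end{proof}

\subsection{Distant pairs}

By Cauchy--Schwarz, \eqref{eq:morawetz} and \eqref{eq:global} bound the integral of $|u|r^{-2}ff'$ on each dyadic shell in $r$ by a constant. To sum over large shells we need a gain. We obtain it by adding the Coulomb stress, which was used in \cite{S2}, to the kinetic tensor.

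\begin{proposition}\label{prop:far}
For $\ell\ge1$,
\[
\int_0^T\!\!\iint_{r\ge\ell}\frac{|u|}{r^2}ff'\le C\ell^{-1/8}.
\]
\end{proposition}

\begin{proof}
For $(t,y)$, restrict $f(t)$ to $x\in B=B(y,\ell)$. Let $\mu$ be its mass and $\bar v$ its mean velocity, and put
\[
\Sigma=\int_{x\in B}(v-\bar v)^{\otimes2}f,\qquad\mu w^2=\tr\Sigma,\qquad\mathsf S=\iint_{B\times B}\frac{(x-x')^{\otimes2}}{r^3}\rho\rho',
\]
\[
\sT(t,y)=\int_B\sT_f\dd x+\begin{pmatrix}0&0\\0&\mathsf S\end{pmatrix},\qquad\text{so that}\quad\det\sT=\mu\det(\Sigma+\mathsf S).
\]
Given $\varphi\in\cC_1$, apply \eqref{eq:budget} to its average over spatial balls of radius $\ell$. The quantity $h$ is the integral of the spatial Hessian, in the direction $x-x'$, over the segment $[x',x]$. This segment lies in $B$ whenever its endpoints do. Thus $\iint\tr(\sT D^2\varphi)\dd y\dd t\le C\ell^3$, and Lemma~\ref{lem:serre} gives
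\begin{equation}\label{eq:coarse}
\iint(\det\sT)^{1/3}\dd y\dd t\le C\ell^4 .
\end{equation}

Suppose $\mu,w>0$, and let $d=(\ell/w)^{1/3}$. Assume first that some slab of width $2d$ contains half of the mass in $B$. The velocity distribution of this part is bounded by $C\ell^2d$, so Lemma~\ref{lem:serre}(b) gives $\det\sT\ge c\mu^6\ell^{-4}d^{-2}$. If there is no such slab, then $\int_B((x-x')\cdot e)^2\rho'\dd x'\ge d^2\mu/2$ for all $x$ and all unit vectors $e$. Hence $\mathsf S\ge sI$ with $s=c\mu^2d^2\ell^{-3}$, and $\det\sT\ge\mu s^2\tr\Sigma=c\mu^6w^2d^4\ell^{-6}$. In both cases
\[
\det\sT\ge c\mu^6w^{2/3}\ell^{-14/3}.
\]
Since $2\mu^2w^2=\iint_{x,x'\in B}|u|^2ff'$, estimates \eqref{eq:coarse} and \eqref{eq:morawetz} give
\[
\iint\mu^2w^{2/9}\dd y\dd t\le C\ell^{50/9},\qquad\iint\mu^2w^2\dd y\dd t\le C\ell^4 .
\]
H\"older's inequality with weights $9/16$ and $7/16$ yields $\iint\mu^2w\le C\ell^{39/8}$. Two points with $r\le\ell$ lie in $B(y,\ell)$ for a set of $y$ of measure at least $c\ell^3$. Consequently
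\[
\int_0^T\!\!\iint_{r\le\ell}|u|ff'\le C\ell^{-3}\iint\mu^2w\dd y\dd t\le C\ell^{15/8}.
\]
Summation over dyadic shells finishes the proof.
\end{proof}

\section{Uniform bounds on energy moments}\label{sec:moments}

\subsection{Energy layers}

Following \cite{Wgrowth,Wunif}, we include the plasma potential in the weight. Set $b=(a^2+2U)^{1/2}$. By \eqref{eq:basic}, $a\le b\le Ca$. Let $\mathcal L=\partial_t+v\cdot\nabla_x+(E+F)\cdot\nabla_v$. We have $\mathcal L(a^2/2)=(v-\eta)\cdot(E-\dot\eta)$ and $\mathcal LU=\int\cK(x-x')\cdot v'f'-v\cdot E$. Therefore
\begin{equation}\label{eq:Lb}
\mathcal L\frac{b^2}2=\int\cK(x-x')\cdot(v'-\eta)f'\dd z'-(v-\eta)\cdot\dot\eta .
\end{equation}

The letters $R$ and $S$ denote dyadic numbers $1,2,4,\dots$. Let $f_R=f\one_{\{R\le b<2R\}}$, let $\rho_R$ be its density, and put
\[
X_R=R^2\sup_{t\le T}\|\rho_R(t)\|_1+\cB_{R^2}[f_R]+\int_0^T\!\!\int\rho_Rp^2 .
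\]
Note that $\rho_R\le CR^3$. We shall improve, step by step, the exponent $k\in[0,12)$ in the bound
\begin{equation}\label{eq:Hk}
X_R\le AR^{2-k}\qquad\text{for all }R .
\end{equation}
By Section~\ref{sec:pairs}, it holds with $k=0$ and $A=C$. Whenever \eqref{eq:Hk} is assumed, constants may also depend on $A$ and $k$. Define
\[
\kappa=\max\{k,2\},\qquad\lambda=\max\{0,\tfrac43k-2\}.
\]
We combine \eqref{eq:Hk} with the bounds already known for the whole plasma, and use \eqref{eq:L2} with $\Lambda=R^2$. This gives
\begin{equation}\label{eq:layers}
R^2\|\rho_R(t)\|_1+\cB_1[f_R]+\int_0^T\!\!\int\rho_Rp^2\le CR^{2-\kappa},\qquad\int_0^T\!\!\int\rho_R^2\le CR^{-\lambda}.
\end{equation}
Below, $R_0\ge8$ is a large dyadic number depending only on the constants in \eqref{eq:basic} and \eqref{eq:global}.

\subsection{Layers of different energies}

\begin{lemma}\label{lem:separated}
Assume \eqref{eq:Hk}. For $R\ge R_0$ and $S\le R/4$,
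\[
J_{R,S}:=\int_0^T\!\!\iint\frac{\rho_R\rho_S'}{r^2}\le CR^{-(3\kappa+\lambda)/5}S^{(8-3\kappa)/10}+CR^{-2-\kappa}S^{4/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:layers}, the part of $f_R$ with $p\ge R^2/8$ has time-integrated mass at most $CR^{-2-\kappa}$. By \eqref{eq:interp} with $s=1$, $|\cdot|^{-2}*\rho_S\le CS^{4/3}$. This part therefore gives the second term.

Let $g$ be the rest of $f_R$. Where $g>0$ we have $|v-\eta|^2\ge\frac34R^2-C$, so $|v-\eta|\ge3R/4$ and $|v|\ge R/2$. Where $f_S'>0$ we have $|v'-\eta|\le R/2$. Hence $|u|\ge R/4$. By \eqref{eq:morawetz} on dyadic shells, the pairs with $r\ge\ell$ contribute at most $CR^{-\kappa}/\ell$.

For close pairs, fix $y\in\R^3$ and consider
\[
\sT(t,x)=R^{\kappa-2}\sT_g(t,x)+S^{\kappa-2}\sT_{f_S}(t,x+y).
\]
The class $\cC_1$ is translation invariant. Thus, by \eqref{eq:layers}, Lemma~\ref{lem:serre}(a) applies with $\Lambda=1$ and $B=C$. For symmetric matrices $M\ge0$ and $N>0$,
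\[
\det(M+N)\ge\det N\,\tr(N^{-1}M)\ge\det N\,\frac{\tr M}{\tr N}.
\]
Here $\tr\sT_g\ge R^2\rho_g/4$, $\tr\sT_{f_S}\le CS^2\rho_S$ and $\det\sT_{f_S}\ge c\rho_S^6$. Writing $\tilde\rho_S=\rho_S(t,x+y)$, we get $\det\sT\ge cR^\kappa S^{3\kappa-8}\rho_g\tilde\rho_S^{\,5}$. H\"older's inequality now gives
\[
\iint\rho_g\tilde\rho_S\le\Bigl(\iint\rho_g^{1/3}\tilde\rho_S^{\,5/3}\Bigr)^{3/5}\Bigl(\iint\rho_g^2\Bigr)^{2/5}\le CP,\qquad P=R^{-(\kappa+2\lambda)/5}S^{(8-3\kappa)/5}.
\]
Integrating against $|y|^{-2}$ shows that the pairs with $r\le\ell$ contribute at most $C\ell P$. Choose $\ell=(R^\kappa P)^{-1/2}$.
\end{proof}

\subsection{The balance for one layer}

Fix $\zeta\in C_c^\infty((1/2,4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]$. Let $\chi_R=\zeta(b/R)^2$, so that $f_R\le\chi_Rf$.

\begin{proposition}\label{prop:balance}
Let $2\le K<12$. There is $\varepsilon_K>0$ with the following property. If \eqref{eq:Hk} holds for some $k\in[0,K]$, then for $R\ge2R_0$, $\varphi\in\cC_{R^2}$ and $t_1\le T$,
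\begin{equation}\label{eq:balance}
\int_0^{t_1}\!\!\int\chi_R\,(q_\varphi+F\cdot\nabla_x\varphi)f\le\Bigl[\int\chi_R\Psi_\varphi f\Bigr]_0^{t_1}+CR^{2-k-\varepsilon_K}.
\end{equation}
\end{proposition}

\begin{proof}
We drop the indices $R$ and $\varphi$ from $\chi,\Psi,q,\bar q,h$. Regard $\chi$ as a function of $b^2/2$, and let $\gamma$ be its derivative. Then $|\gamma|\le CR^{-2}\sqrt\chi$, and the second derivative is $O(R^{-4})$. By \eqref{eq:Lb},
\begin{equation}\label{eq:identity}
\frac{\dd}{\dd t}\int\chi\Psi f=\int\chi\,(q+F\cdot\nabla_x\varphi)f-\dot\eta\cdot\int\gamma\Psi\,(v-\eta)f+\iint\Theta ff',
\end{equation}
where
\[
\Theta(z,z')=\cK(x-x')\cdot\bigl(\chi\nabla_x\varphi+\gamma\Psi\,(v'-\eta)\bigr).
\]
Let $\Omega=\{R/4\le b<8R\}$ and $g=f\one_\Omega$. On $\Omega$ we have $|\Psi|\le CR^2$. Since $g$ is the sum of five layers, it obeys the bounds \eqref{eq:layers}, and $\cB_{R^2}[g]\le CR^{2-k}$. By \eqref{eq:global}, the term with $\dot\eta$ has time integral $O(R^{1-\kappa})$. We need a lower bound for the last term of \eqref{eq:identity}.

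\emph{Step 1. Pairs with $z'\notin\Omega$.} The function $\Theta$ vanishes unless $R/2<b<4R$, and $|\Theta|\le Cb'/r^2$. These pairs therefore cost at most
\[
C\sum_{R'\in\{R/2,R,2R\}}\Bigl(\sum_{S\le R/8}SJ_{R',S}+\sum_{S\ge8R}SJ_{S,R'}\Bigr).
\]
Apply Lemma~\ref{lem:separated}. The infinite sum converges because $3\kappa/5>1$. The total is at most
\[
C\log R\,\bigl(R^{-(3\kappa+\lambda)/5}+R^{9(2-\kappa)/10-\lambda/5}\bigr)+CR^{1/3-\kappa}.
\]

\emph{Step 2. Symmetrization on $\Omega\times\Omega$.} With $\cK=\cK(x-x')$,
\begin{align*}
\Theta(z,z')+\Theta(z',z)={}&\frac{\chi h}{r^3}+\gamma\,(\Psi-\Psi')\,\cK\cdot(v'-\eta)\\
&+(\chi-\chi')\,\cK\cdot\nabla_x\varphi(t,x')+\Psi'\,\cK\cdot\bigl(\gamma\,(v'-\eta)-\gamma'\,(v-\eta)\bigr).
\end{align*}
Put $d=|u|+R^{-1}(|p-p'|+U+U')$. Then $|b^2-b'^2|\le CRd$, so $|\chi-\chi'|\le Cd/R$ and $|\gamma-\gamma'|\le Cd/R^3$. The second line is thus bounded in absolute value by $Cd/r^2$.

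For $r\le1/R$, the term with $\Psi-\Psi'$ is $O(R/r^2)$. For $r>1/R$, write $(x_s,v_s)=sz+(1-s)z'$ and use
\[
\Psi-\Psi'=\int_0^1\Bigl(D^2\varphi(t,x_s)[(0,x-x'),(1,v_s)]+u\cdot\nabla_x\varphi(t,x_s)\Bigr)\dd s .
\]
Cauchy--Schwarz for the nonnegative form $D^2\varphi$ gives $|\Psi-\Psi'|\le(h\bar q)^{1/2}+|u|$. The term is then at most
\[
\frac{C\sqrt\chi}{Rr^2}\bigl((h\bar q)^{1/2}+|u|\bigr)\le\frac{\chi h}{r^3}+\frac{C\bar q}{R^2r}+\frac{C|u|}{r^2}
\]
in absolute value. Altogether,
\begin{equation}\label{eq:sym}
\Theta(z,z')+\Theta(z',z)\ge-C\Bigl(\frac{\bar q}R+\frac R{r^2}\one_{\{r\le1/R\}}+\frac{|u|}{r^2}\one_{\{r>1/R\}}+\frac{|p-p'|+U+U'}{Rr^2}\Bigr).
\end{equation}

\emph{Step 3. Integration of \eqref{eq:sym} against $gg'$.} By \eqref{eq:segment}, the first term costs $CR^{1-k}$. By Young's inequality, the second costs $C\iint\rho_g^2\le CR^{-\lambda}$.

For the third, Cauchy--Schwarz and \eqref{eq:morawetz} bound the shell $\ell/2<r\le\ell$ by
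\[
C\ell^{-2}(\ell R^{2-\kappa})^{1/2}(\ell^3R^{-\lambda})^{1/2}=CR^{1-(\kappa+\lambda)/2}.
\]
We use this for the $O(\log R)$ shells with $1/R<r\le R^{100}$. By Proposition~\ref{prop:far}, the remaining pairs cost $CR^{-12}$.

Since $|p-p'|\le rpp'\le r(p^2+p'^2)/2$, the term with $|p-p'|$ costs at most $CR^{-1}\iint\rho_gp^2U\le CR^{1-\kappa}$. Finally, the Hardy--Littlewood--Sobolev inequality and interpolation with the mass give
\[
\int U\rho_g\,(|\cdot|^{-2}*\rho_g)\le C\|U\|_6\|\rho_g\|_{3/2}\|\rho_g\|_2\le C\|\rho\|_2^{1/3}\|\rho_g\|_2^{5/3},
\]
where we used $\|U\|_6\le C\|\rho\|_{6/5}$. By H\"older's inequality in time, the term with $U+U'$ costs $CR^{-1-5\lambda/6}$.

\emph{Step 4. The exponents.} The total error is at most $CR^{e(k)}\log R$, where $e(k)$ is the largest of
\[
1-k,\quad-12,\quad-\frac{3\kappa+\lambda}5,\quad\frac{9(2-\kappa)}{10}-\frac\lambda5,\quad-\lambda,\quad1-\frac{\kappa+\lambda}2,\quad-1-\frac{5\lambda}6 .
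\]
For $k<2$ the last six numbers are nonpositive, so $e(k)<2-k$. For $k\ge2$ the last five equal
\[
\frac25-\frac{13k}{15},\qquad\frac{11}5-\frac{7k}6,\qquad2-\frac{4k}3,\qquad2-\frac{7k}6,\qquad\frac23-\frac{10k}9 .
\]
The first of these is less than $2-k$ exactly when $k<12$, and the other four always are. Hence the continuous function $2-k-e(k)$ has a positive minimum on $[0,K]$. Let $\varepsilon_K$ be half of it.
\end{proof}

\subsection{The moment bounds}

Write $a_0=a(0,\cdot)$.

\begin{theorem}\label{thm:classical}
Let $2\le K<12$. Every classical solution satisfies $\sup_tH_K(t)\le C_K$. For all dyadic $L\ge2R_0$,
\begin{equation}\label{eq:tail}
\sup_{t\ge0}\int_{a\ge L}a^Kf+\int_0^\infty\!\!\int_{a\ge L}a^{K-2}p^2f\le C_K\Bigl(\int_{a_0\ge cL}a_0^Kf_0+L^{-\varepsilon_K}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:Hk} with $k\le K$. Let $R\ge2R_0$ and $Y_R=R^2\int\chi_R(0)f_0+R^{2-k-\varepsilon_K}$. We use \eqref{eq:balance} three times.

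The test $\varphi=-R^2t$ gives $R^2\int\chi_Rf(t)\le CY_R$ for $t\le T$. The boundary term in \eqref{eq:balance} is therefore $O(Y_R)$ for every test.

Next take
\[
\varphi(t,x)=\bigl(\ell^2+|x-\xi(t)|^2\bigr)^{1/2}+\int_0^t(t-s)|\dot\eta(s)|\dd s .
\]
It is convex, because $q_\varphi\ge-\dot\eta\cdot\nabla_x\varphi+|\dot\eta|\ge0$. By \eqref{eq:global}, $|\partial_t\varphi|\le C\le R^2$. As $\ell\downarrow0$, $F\cdot\nabla_x\varphi$ increases to $p^2$. Hence $\iint\chi_Rp^2f\le CY_R$.

For a general test, $|F\cdot\nabla_x\varphi|\le p^2$, and so $\cB_{R^2}[f_R]\le CY_R$. We have proved
\begin{equation}\label{eq:step}
X_R\le C\Bigl(R^2\int\chi_R(0)f_0+R^{2-k-\varepsilon_K}\Bigr),\qquad R\ge2R_0 .
\end{equation}
Now $\int\chi_R(0)f_0\le C_KR^{-K}$, and $X_R\le C$ for $R<2R_0$. Thus \eqref{eq:Hk} holds with $k$ replaced by $\min\{K,k+\varepsilon_K\}$. Starting from $k=0$, we reach $k=K$ after finitely many steps, with $A=C_K$ independent of $T$.

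Use \eqref{eq:step} once more with $k=K$, multiply by $R^{K-2}$, and sum over $R\ge L$. Since $a\le b\le Ca$, this gives \eqref{eq:tail}. The choice $L=2R_0$ bounds $H_K$.
\end{proof}

\begin{proposition}\label{prop:high}
Along every characteristic $z(t)$ in the support of a classical solution,
\begin{equation}\label{eq:char}
a(t,z(t))\le C_9\bigl(a_0(z(0))+(1+t)^{1/3}\bigr).
\end{equation}
For $K\ge12$ and $\varepsilon>0$, we have $H_K(t)\le C_{K,\varepsilon}(1+t)^{(K-12)/3+\varepsilon}$.
\end{proposition}

\begin{proof}
The preceding proof gives \eqref{eq:layers} with $k=9$, that is, with $\lambda=10$. Let $W(t)=\sup_x\int|v'-\eta|r^{-2}f'$. By \eqref{eq:interp} with $s=2$,
\[
\int_0^TW\dd t\le C\sum_SS^2\int_0^T\|\rho_S\|_2^{2/3}\dd t\le C_9T^{2/3}\sum_SS^{2-10/3}\le C_9T^{2/3}.
\]
Let $b_*$ be the maximum of $b$ on the characteristic up to time $T$. By \eqref{eq:Lb} and \eqref{eq:global}, $b_*^2\le b(0,z(0))^2+C_9T^{2/3}+Cb_*$. This proves \eqref{eq:char}. Separate the particles according to whether $a_0$ exceeds $(1+t)^{1/3}$. For $2\le k<12$ we obtain
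\[
H_K(t)\le C_KH_K(0)+C_K(1+t)^{(K-k)/3}H_k(t).
\]
Apply Theorem~\ref{thm:classical} with $k$ close to $12$.
\end{proof}

\section{Global weak solutions and energy conservation}\label{sec:weak}

Estimate \eqref{eq:tail} with $K=2$ prevents a loss of energy at high velocities. It also prevents concentration of the force at the charge. No higher moment is needed for compactness.

\begin{proposition}\label{prop:compact}
Let $(f_n,\xi_n,\eta_n)$ be classical solutions with the same $(\xi_0,\eta_0)$. Suppose that their data $f_{0,n}$ are uniformly bounded and that $\int a_0^2|f_{0,n}-f_0|\to0$. Along a subsequence, $(\xi_n,\eta_n)\to(\xi,\eta)$ locally uniformly, and $f_n(t)\rightharpoonup f(t)$ weakly in $L^1$ for every $t$. The limit is a global weak solution with datum $f_0$, is weakly continuous in time, and satisfies $\mathcal E(t)=\mathcal E(0)$ for every $t$. It obeys \eqref{eq:global}, and $H_K(t)\le\liminf_nH_{K,n}(t)$ for all $t$ and $K$.
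\end{proposition}

\begin{proof}
\emph{Compactness.} By \eqref{eq:tail} with $K=2$, and since $a_n\ge\delta^{-1/2}$ when $|x-\xi_n|<\delta$,
\begin{equation}\label{eq:ui}
\lim_{L\to\infty}\sup_{n,t}\int_{a_n\ge L}a_n^2f_n=0,\qquad\lim_{\delta\to0}\sup_n\int_0^\infty\!\!\int_{|x-\xi_n|<\delta}\frac{\rho_n}{|x-\xi_n|^2}=0 .
\end{equation}
The plasma outside the ball of radius $\delta$ exerts a force at most $C\delta^{-2}$ on the charge. Hence the bounded functions $\eta_n$ are equicontinuous, and a subsequence of $(\xi_n,\eta_n)$ converges locally uniformly.

The fields $E_n+F_n$ are bounded in $L^1_{\rm loc}$, uniformly in time. For $\psi\in C_c^\infty(\R^6)$, the functions $t\mapsto\int\psi f_n(t)$ are therefore uniformly Lipschitz. The bound on $\int|v|f_n$ gives
\[
\int_{|x|>2L}\rho_n(t)\le\int_{|x|>L}\rho_n(0)+Ct/L .
\]
Thus the bounded functions $f_n(t)$ are tight, locally uniformly in $t$. A diagonal argument gives weak $L^1$ convergence at every time to a weakly continuous limit. Truncation of the weights, weak lower semicontinuity and Fatou's lemma give the bound on $H_K$ and the bounds on $\iint\rho^2$ and $\iint\rho p^2$.

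\emph{The equations.} Let $k$ be one of the kernels $|x|^{-1}$ and $\cK$. Let $k_\delta$ be its product with a smooth cutoff that vanishes near the origin and equals one for $|x|\ge\delta$. This kernel is bounded and Lipschitz, so $k_\delta*\rho_n(t)\to k_\delta*\rho(t)$ boundedly and locally uniformly in $x$. By \eqref{eq:basic}, $(k-k_\delta)*\rho_n$ is $O(\delta^{1/5})$ in $L^\infty$ for the first kernel, and $O(\delta)$ in $L^{5/3}$ for the second. The same holds for $\rho$.

Consequently, for every $t$, $U_n\to U$ locally uniformly and $E_n+F_n\to E+F$ in $L^1_{\rm loc}$. The Vlasov equation passes to the limit by dominated convergence in time. For the charge, we pass to the limit with the kernel $\cK_\delta$ and then let $\delta\to0$. The errors vanish by \eqref{eq:ui} and the integrability of $\rho p^2$. This gives Newton's equation, and with it the bound on $\dot\eta$.

\emph{The energy.} Fix $t$. The kinetic energies converge by \eqref{eq:ui}. The potentials $U_n$ are uniformly bounded and converge locally uniformly, while $\rho_n\rightharpoonup\rho$ in $L^1$. Hence $\int\rho_nU_n\to\int\rho U$ and $U_n(t,\xi_n)\to U(t,\xi)$. Thus $\mathcal E(t)=\lim\mathcal E_n(t)=\lim\mathcal E_n(0)=\mathcal E(0)$.
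\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Truncate and mollify $f_0$ to obtain classical data with $f_{0,n}\le\|f_0\|_\infty$ and $\int a_0^K|f_{0,n}-f_0|\to0$. Proposition~\ref{prop:compact} gives the solution and the conservation of energy. Parts (ii) and (iii) follow from Theorem~\ref{thm:classical} and Proposition~\ref{prop:high}. The estimate in (i) follows from \eqref{eq:global} and $\|E\|_6\le C\|\rho\|_2$, and it implies that $\eta(t)$ converges.

For $\psi\in C_c^2(\R^3)$, a classical solution satisfies
\[
\frac{\dd}{\dd t}\int\psi(v)f=\frac12\iint\cK(x-x')\cdot\bigl(\nabla\psi(v)-\nabla\psi(v')\bigr)ff'+\int F\cdot\nabla\psi\,f .
\]
The right side is bounded in $L^1(0,\infty)$, uniformly in $n$. Here we use Proposition~\ref{prop:far} for $r\ge1$, and \eqref{eq:global} for the rest. Hence $t\mapsto\int\psi f(t)$ has bounded variation for the limit solution too. Together with the kinetic energy bound, this gives narrow convergence of the velocity distribution.
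\end{proof}

\section{Unbounded growth of high moments}\label{sec:growth}

The main step concerns the system without the charge. The auxiliary notation of this section is independent of the previous ones.

\begin{proposition}\label{prop:block}
There are constants $c,C>0$ with the following property. For every large $V$, the repulsive Vlasov--Poisson system has a smooth compactly supported solution $g$ on some interval $[0,T]$ such that $0\le g\le1$, $\|g(0)\|_1\le C/V$, $g(0)$ vanishes for $|v|>1$, and
\[
\int_{|v|\ge cV}g(T)\ge cV^{-2416}.
\]
\end{proposition}

We shall use the classical log-Lipschitz estimate
\begin{equation}\label{eq:loglip}
\int|\cK(x-y)-\cK(x'-y)|\varrho(y)\dd y\le C(\|\varrho\|_1+\|\varrho\|_\infty)\,\omega(|x-x'|),\qquad\omega(s)=s\log(e+1/s).
\end{equation}
It shows that a bounded integrable density generates a unique volume-preserving flow.

\subsection{Thin lenses}

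For a scalar function $y(t)$ and a number $\tau\ge1$, set
\[
\mathbf y=\bigl(y-\tfrac\tau2\dot y,\ y+\tfrac\tau2\dot y\bigr),\qquad M(s)=\begin{pmatrix}0&1\\-1&2+s\end{pmatrix}.
\]

\begin{lemma}\label{lem:lens}
Let $I=[-\tau/2,\tau/2]$ and $\int_I(1+|t|)|\alpha(t)|\dd t\le\theta\le1/2$. For the equation $\ddot y=\alpha y$, the matrix that maps $\mathbf y(-\tau/2)$ to $\mathbf y(t)$ has determinant one and norm at most $C(1+\tau\theta)$. At $t=\tau/2$ it equals $M(\tau\int_I\alpha)+O(\theta+\tau\theta^2)$.
\end{lemma}

\begin{proof}
The determinant is one because the Wronskian is constant. Let $|\mathbf y(-\tau/2)|\le1$. For $t\le0$, the Taylor remainder $\int_{-\tau/2}^t(t-s)\alpha y\dd s$ is at most $\theta\sup_{s\le0}|y(s)|$. Hence $|y|\le C$ for $t\le0$, and $y(0)=\mathbf y_2(-\tau/2)+O(\theta)$.

Let $n=\sup_I|\dot y|$. From $|y(t)-y(0)|\le n|t|$ we get $n\le C/\tau+C\theta+\theta n$. Thus $\tau n\le C(1+\tau\theta)$, which proves the norm bound. It follows that
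\[
\mathbf y_1(\tfrac\tau2)=y(0)-\int_0^{\tau/2}t\alpha y\dd t=y(0)+O(\theta+\tau\theta^2),\qquad
\tau\bigl[\dot y\bigr]_{-\tau/2}^{\tau/2}=y(0)\,\tau\!\int_I\alpha+O(\theta+\tau\theta^2).
\]
Since $\tau\dot y=\mathbf y_2-\mathbf y_1$, these identities give the matrix.
\end{proof}

For $s\in\R^4$ define
\[
\Phi(s)=\Bigl(\bigl[M(s_4)\cdots M(s_1)-I\bigr]\tbinom01,\ \bigl[M(-\tfrac{s_4}2)\cdots M(-\tfrac{s_1}2)-I\bigr]\tbinom10\Bigr)\in\R^4 .
\]
At $s^*=(-2,4,-2,4)$, multiplication of the matrices gives $\Phi(s^*)=0$ and
\[
D\Phi(s^*)h=\bigl(-h_1-h_3,\ -12h_1-6h_3,\ \tfrac32h_2,\ -\tfrac12h_2-\tfrac12h_4\bigr).
\]
This map is invertible. Fix $\sigma\in(0,1)$ such that
\begin{equation}\label{eq:newton}
|s-D\Phi(s^*)^{-1}\Phi(s)-s^*|\le\sigma/2\qquad\text{whenever }|s-s^*|\le\sigma .
\end{equation}

\subsection{Acceleration by contracting rings}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
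Let $V_0$ be a large absolute constant, and let $V$ be large in terms of $V_0$. The constants in Steps 1--4 do not depend on $V_0$ or $V$. Put
\[
\delta=V^{-4},\qquad\epsilon=V^{-12},\qquad\tau=V^{40},\qquad\Gamma=V^{100},\qquad V_j=V_0(1+3/\tau)^j .
\]
Let $N$ be the least multiple of four with $V_N\ge2V$, and let $T=N\tau$. Then $V_N\le3V$ and $T\le V^{81}$. For $1\le j\le N$, let $t_j$ be the midpoint of $I_j=[(j-1)\tau,j\tau]$, and let $L_j(t)=1+|t-t_j|$. We group the indices into \emph{cells} of four consecutive ones. All rotations below are about the $e_3$-axis.

\emph{Step 1. A fixed point problem.} Let $\mathfrak S$ be the set of triples $(\varrho,w,s)$ with the following properties.
\begin{itemize}
\item $\varrho=(\varrho_0,\dots,\varrho_N)$ consists of nonnegative rotation-invariant functions on $[0,T]\times\R^3$, with
\[
\varrho_j\le\epsilon L_j^{-3}\one_{\{|x|\le4L_j\}}\quad(j\ge1),\qquad\varrho_0\le\Gamma^3\one_{\{|x|\le\Gamma^2\}},\qquad\|\varrho_0(t)\|_1\le\Gamma^{-24}.
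\]
\item $w:[0,T]\to\R$ is $1$-Lipschitz. On each $I_j$ its oscillation is at most $\delta$, and $|w-V_j|\le V_j/V_0$.
\item $s\in\R^N$, and its four entries in each cell form a vector within distance $\sigma$ of $s^*$.
\end{itemize}
This set is convex, and it is nonempty because the linear interpolation of the $V_j$ is an admissible $w$. It is compact and metrizable when $\varrho$ carries the weak-$*$ topology of $L^\infty$ and $w$ the uniform topology. Given a triple, define
\[
Z(t)=e_3\int_0^tw,\quad x_j=Z(t_j),\quad w_j=w(t_j),\quad\mu_j=\frac{3V_{j-1}w_j^2}{2\tau},\quad c_j=\Bigl(1+\frac{s_j}3\Bigr)^{1/2}\in[0,2],
\]
\[
E(t,x)=(\cK*\varrho_0)(t,x)+\sum_{j\ge1}(\cK*\varrho_j)(t,x-x_j).
\]
Fix a smooth radial probability density $\vartheta$ supported in the unit ball of $\R^6$. Let $g_0,\dots,g_N$ solve the linear Vlasov equation with field $E$ on $[0,T]$, with the following data. The \emph{bunch} is given at time zero by
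\[
g_0(0,x,v)=\epsilon\,\vartheta\bigl(\Gamma^4x,\Gamma^4(v-V_0e_3)\bigr).
\]
The $j$th \emph{ring} $g_j$ equals, at time $t_j$, the average over rotations of
\[
\mu_j\delta^{-6}\vartheta\Bigl(\frac{x-x_j-e_1}\delta,\frac{v+e_1-c_je_2}\delta\Bigr).
\]
All these solutions are rotation invariant. For $j\ge1$ we have $1/\tau\le\mu_j\le CV^{-37}$ and $g_j\le CV^{-13}$. We now use them to define a new triple in $\mathfrak S$.

\emph{Step 2. The densities.} The argument follows the small-data method of Bardos and Degond~\cite{BD}. Let $d_i(t,x)=L_i+|x-x_i|$. By scaling and \eqref{eq:loglip}, the $i$th term $E_i$ of the field satisfies, for $i\ge1$,
\[
|E_i(x)|\le\frac{C\epsilon}{d_i(x)^2},\qquad|E_i(x)-E_i(x')|\le\frac{C\epsilon\log V\,(1+|x-x'|)}{\min\{d_i(x),d_i(x')\}^3}.
\]
By \eqref{eq:interp}, $|\cK*\varrho_0|\le C\Gamma^{-6}$. In particular $|E|\le1$.

If $|x-x_j|\le4L_j$, then $d_i\ge c(L_j+|t_i-t_j|)$ for all $i$. Indeed, when $|t-t_j|\ge2|t_i-t_j|$ we have $L_i\ge L_j/2$. Otherwise $|x_i-x_j|\ge\frac12V_0|t_i-t_j|$ gives $|x-x_i|\ge|t_i-t_j|$. Summing over $i$, we find for $x,x'$ in this ball that
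\begin{equation}\label{eq:cone}
|E(x)|\le C\epsilon L_j^{-1},\qquad|E(x)-E(x')|\le C\epsilon\log V\,L_j^{-2}(1+|x-x'|).
\end{equation}
As long as a particle of ring $j$ stays in the ball, its velocity changes by at most $C\epsilon\log V\le\delta$. For some fixed rotation $O$ its position therefore satisfies
\begin{equation}\label{eq:ring}
\bigl|X(t)-x_j-O\bigl(e_1+(t-t_j)(c_je_2-e_1)\bigr)\bigr|\le2\delta L_j .
\end{equation}
This implies $|X-x_j|\le3L_j$. By continuity, \eqref{eq:ring} holds on all of $[0,T]$, and the speed is at most $3$.

Suppose that two particles of ring $j$ have the same position at time $t_j+L$, where $L>0$. Let $y(t)$ be the difference of their positions at time $t_j+t$. Then $|y(0)|\le4$ and $y(L)=0$. By \eqref{eq:cone},
\[
\int_0^Lt|\ddot y|\dd t\le C\epsilon\log^2V\,(1+\sup|y|).
\]
The Dirichlet Green function of $[0,L]$ is bounded by either of its arguments, so $\sup|y|\le4+\int_0^Lt|\ddot y|\dd t$. Hence $\sup|y|\le5$. The identity $L\dot y(L)=-y(0)+\int_0^Lt\ddot y\dd t$ now gives $|\dot y(L)|\le5/L$. The same argument applies before $t_j$.

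Thus the velocity support of $g_j(t,x,\cdot)$ has diameter at most $C/L_j$, and $\int g_j\dd v\le CV^{-13}L_j^{-3}$. The bunch has mass $\epsilon\Gamma^{-24}$ and speeds at most $2T$. Consequently the functions
\[
\tilde\varrho_0=\int g_0\dd v,\qquad\tilde\varrho_j(t,x)=\int g_j(t,x+x_j,v)\dd v
\]
satisfy the conditions in $\mathfrak S$.

\emph{Step 3. The field on the axis.} For $t\in I_j$, we have $|Z(t)-x_j-w_j(t-t_j)e_3|\le\delta L_j$. By \eqref{eq:ring}, $Z(t)-X(t)$ is then within $3\delta L_j$ of $OY(t-t_j)$, where
\[
Y(t)=-e_1+tW,\qquad W=(1,-c_j,w_j),\qquad|Y(t)|\ge\tfrac12(1+|t|).
\]
For $t\notin I_j$ we use $|Z(t)-x_j|\ge\frac12V_0|t-t_j|$. In both cases $Z(t)$ is at distance at least $L_j/4$ from ring $j$.

Let $G$ be the field generated by $g_1,\dots,g_N$. Within distance $1/8$ of $Z(t)$, ring $j$ contributes at most $C\mu_jL_j^{-2-m}$ to $|\nabla^mG|$, for $m=0,1,2$. In this region $G$ is a divergence-free gradient. Rotation invariance therefore gives
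\[
G(t,Z(t))=k(t)e_3,\qquad\nabla G(t,Z(t))=\operatorname{diag}\bigl(-\tfrac12\alpha(t),-\tfrac12\alpha(t),\alpha(t)\bigr),
\]
with
\begin{equation}\label{eq:small}
|k|\le1,\qquad\int_{I_j}|k|\le\delta,\qquad\int_{I_j}L_j|\alpha|\le V^{-36}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $W^\perp$. Then
\[
\int_\R\cK(y+tW)\dd t=\frac{2\Pi y}{|W|\,|\Pi y|^2}.
\]
At $y=-e_1$ we have $(\Pi y)_3=w_j/|W|^2$ and $|\Pi y|^2=1-|W|^{-2}$. Also $\Pi_{33}=(1+c_j^2)/|W|^2$. The formula and its derivative in $y_3$ give
\[
\int_\R\cK_3(Y)\dd t=\frac2{w_j^2}\bigl(1+O(V_0^{-2})\bigr),\qquad\int_\R\partial_3\cK_3(Y)\dd t=\frac2{w_j^3}\bigl(c_j^2-1+O(V_0^{-2})\bigr).
\]
The integrands are unchanged by $O$. Hence $\int_{I_j}k$ and $\int_{I_j}\alpha$ equal $\mu_j$ times these two integrals, up to an error $O(\mu_j\delta+V^{-37}/\tau)$. The second part of the error accounts for the other rings and for the times outside $I_j$. The whole error is $O(\mu_jw_j^{-3}/V)$. By the choice of $\mu_j$ and $c_j$,
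\begin{equation}\label{eq:kick}
\int_{I_j}k=(V_j-V_{j-1})\bigl(1+O(V_0^{-2})\bigr),\qquad\tau\int_{I_j}\alpha=s_j+O(V_0^{-1}).
\end{equation}
Set $\tilde w(t)=V_0+\int_0^tk$. Then $\tilde w(j\tau)=V_j(1+O(V_0^{-2}))$. By \eqref{eq:small}, $\tilde w$ satisfies the conditions in $\mathfrak S$ when $V_0$ is large.

\emph{Step 4. Tuning the lenses.} For a given cell, let $P$ and $Q$ be the matrices that transfer $\mathbf y$ across its four intervals for $\ddot y=\alpha y$ and $\ddot y=-\frac12\alpha y$, respectively. Let $\mathbf s\in\R^4$ be the corresponding entries of $s$. By Lemma~\ref{lem:lens} with $\theta=V^{-36}$, and by \eqref{eq:kick},
\[
\widehat\Phi:=\Bigl((P-I)\tbinom01,\ (Q-I)\tbinom10\Bigr)=\Phi(\mathbf s)+O(V_0^{-1}).
\]
Define the entries of $\tilde s$ in this cell to be $\mathbf s-D\Phi(s^*)^{-1}\widehat\Phi$. By \eqref{eq:newton}, they are within $\sigma$ of $s^*$ when $V_0$ is large. We now fix $V_0$.

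We have defined a map $(\varrho,w,s)\mapsto(\tilde\varrho,\tilde w,\tilde s)$ of $\mathfrak S$ into itself. It is continuous. Indeed, along a convergent sequence of triples, the fields have a common bound and a common log-Lipschitz modulus, and their time integrals converge pointwise. By Arzel\`a--Ascoli and uniqueness of characteristics, the flows converge locally uniformly. Hence the $g_j$ converge uniformly. So do $k$ and $\alpha$, because the rings stay away from $Z$. The Schauder--Tychonoff theorem gives a fixed point.

\emph{Step 5. The bunch.} At the fixed point, $g=\sum_{j\ge0}g_j$ solves the Vlasov--Poisson system, $\ddot Z=G(t,Z)$ with $\dot Z(0)=V_0e_3$, and $\widehat\Phi=0$ in every cell. The flow is H\"older continuous, hence so is the density. Schauder estimates and iteration show that $g$ is smooth.

The matrices $P$ are uniformly bounded, have determinant one, and fix the same vector. They are therefore simultaneously triangular with unit diagonal, and a product of $n$ of them has norm at most $Cn$. The same holds for the matrices $Q$. By Lemma~\ref{lem:lens}, a part of an interval $I_j$ costs a factor $CV^4$. In the variables $(y,\dot y)$, the propagator of $\ddot y=\nabla G(t,Z)y$ between any two times thus has norm at most $C\tau NV^8\le\Gamma$.

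For a particle of the bunch, let $y=X-Z$. As long as $|y|\le1/8$,
\[
\ddot y=\nabla G(t,Z)y+O(|y|^2+\Gamma^{-6}).
\]
By Duhamel's formula, $m(t)=\sup_{[0,t]}(|y|+|\dot y|)$ satisfies $m\le C\Gamma^{-3}+C\Gamma^2m^2$. Since $m(0)\le2\Gamma^{-4}$, continuity gives $m(T)\le C\Gamma^{-3}$. Hence the whole bunch, of mass $V^{-2412}$, has speed at least $V$ at time $T$.

\emph{Step 6. Scaling.} At time $t_j$, ring $j$ is spatially disjoint from all other rings. The rings therefore have disjoint supports in phase space at all times, and $g\le C\epsilon$. The total mass is at most $C\sum_jV_j^3/\tau\le CV^3$. The initial speeds are at most $2V_0$. With $\lambda=1/(2V_0)$ and $\beta=V^{-4}$, the function
\[
\lambda^{-1}\beta^{-2}g(\lambda t/\beta,x/\beta,v/\lambda)
\]
is again a solution. Speeds are multiplied by $\lambda$ and masses by $\lambda^2\beta$. Its supremum is at most $CV^{-4}\le1$, so it has all the required properties.
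\end{proof}

\subsection{A single solution with unbounded moments}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Proposition~\ref{prop:block}, for each $n$ there are a solution $g^n$ as described there, of mass at most $2^{-n}$, a time $T_n$, and $\psi_n\in C_c^\infty(\R^6)$ such that
\[
0\le\psi_n\le|v|^{2500},\qquad\int\psi_ng^n(T_n)>n .
\]
We choose points $y_1,y_2,\dots$ inductively. Let $f_n$ be the classical solution of \eqref{eq:system} with datum
\[
f_{0,n}(x,v)=\sum_{i\le n}g^i(0,x-y_i,v).
\]
We require that the summands have disjoint supports, that the $i$th is supported in $|x|\ge i$, and that
\begin{equation}\label{eq:glue}
\int\psi_i(x-y_i,v)f_n(T_i,x,v)\dd x\dd v>i\qquad(i\le n).
\end{equation}

Suppose that $y_1,\dots,y_{n-1}$ have been chosen, and let $|y_n|$ be large. The datum satisfies \eqref{eq:class}, so $a_0\le2$ on its support. On $[0,\max_{i\le n}T_i]$, estimate \eqref{eq:char} bounds the velocities, the density and the inverse distance to the charge, uniformly in $y_n$. The new particles thus stay at distance at least $|y_n|-C_n$ from the old particles and the charge. Each of these two groups exerts a field $O(|y_n|^{-2})$ on the other.

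Compare the trajectories with those of the two uncoupled solutions, namely the previous solution and the translate of $g^n$, continued globally in time. Let $\Delta(t)$ be the phase-space distance between corresponding trajectories, integrated against $f_{0,n}\dd z+\delta_{(0,0)}$. For plasma pairs we apply \eqref{eq:loglip} once in each of the two variables. For the interaction with the charge, the kernel is Lipschitz away from the origin. Since $\omega$ is concave, we obtain
\[
\Delta(t)\le C_n|y_n|^{-2}+C_n\int_0^t\omega(\Delta(s))\dd s .
\]
By Osgood's lemma, $\Delta\to0$ uniformly as $|y_n|\to\infty$. The strict inequalities \eqref{eq:glue} therefore hold when $|y_n|$ is large enough.

Since $|v|\le Ca$, \eqref{eq:glue} gives $H_{K,n}(T_n)\ge cn$ for $K\ge2500$. This proves the assertion about classical solutions. The data $f_{0,n}$ converge in $L^1$ to a smooth function $f_0$ satisfying \eqref{eq:class}, and $a_0\le2$ on all their supports. Proposition~\ref{prop:compact} gives a global weak solution with this datum. Passing to the limit in \eqref{eq:glue} yields $H_K(T_i)\ge ci$ for every $i$. By Proposition~\ref{prop:high}, $H_K$ is bounded on bounded intervals. Hence $T_i\to\infty$ and $\limsup_{t\to\infty}H_K(t)=\infty$.
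\end{proof}

\end{document}
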